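# Liouville's Theorem and Chiral Kinetic Theory to All Orders in the Electric Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum metric is known to correct the phase-space density of states at $\mathcal O(\hbar^2)$. We extend this result to electric fields of arbitrary strength and time dependence, allowing for magnetic fields and assuming no band gap. From the von Neumann equation, we prove a Liouville theorem for field-dressed bands to all orders in spatial gradients. Through second order in gradients, the measure and the flow follow from an explicit Lagrangian. For chiral and Dirac fermions in static fields, we obtain the leading gradient correction to the measure in closed form. Its expansion in $\hbar$ starts with the known terms and diverges, whereas the full expression is bounded even at the Weyl node. For massive fermions, its momentum integral reproduces the Euler–Heisenberg polarization charge at every nonlinear order.

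*Introduction*—The geometry of a band determines how many states fit into a cell of phase space. The Berry curvature changes this number at $\mathcal O(\hbar)$ [1,2], a fact that underlies chiral kinetic theory [3]. Mameda and Yamamoto [4] found the next correction. For a static electric field and no magnetic field, they derived from an effective Lagrangian the density of states

$$D=1+\hbar^2G_{ij}\,\partial_iE_j, \tag{1}$$

where $G_{ij}$ is the energy-normalized quantum metric. Maranzana *et al.* [5] extended this construction to the metric of the full phase space, again at $\mathcal O(\hbar^2)$. Other second-order theories are given in Refs. [6,7].

Higher orders are accessible through space-adiabatic perturbation theory [8,9], most directly in Gaim's work [10]. These expansions require an isolated eigenvalue and treat the force as small. Field-dressed bands have been studied in uniform fields [11], where the correction in Eq. (1) is absent, and through nonadiabatic and Floquet wave packets [12]. The Wigner function of Dirac fermions is known exactly in a constant field, and a derivative expansion around it was examined in Ref. [13].

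The restriction to weak forces is serious for chiral fermions. There $G_{ij}\sim|\boldsymbol p|^{-3}$, so Eq. (1) is unbounded and can become negative. Several response integrals were left unevaluated in Ref. [4] because they are dominated by the node.

In this Letter, we remove both the gap and the weak-field assumption. We prove a Liouville theorem in which spatial gradients are the only expansion parameter, and we determine its measure and flow. Expanding the result recovers Eq. (1) and gives the complete $\mathcal O(\hbar^3)$ term. For chiral and Dirac fermions, we then sum all orders in the electric field. Throughout, we neglect collisions and absorb the charge into the fields.

*Dressed bands and phase-space formalism*—Let $H(t,\xi)$ be a smooth Hermitian matrix depending on $\xi=(\boldsymbol x,\boldsymbol k)$. The main example is $H=H_0(\boldsymbol p)$ with $\boldsymbol p=\boldsymbol k-\boldsymbol A(t,\boldsymbol x)$, $\boldsymbol E=-\partial_t\boldsymbol A$, and $\boldsymbol B=\nabla\times\boldsymbol A$. The Wigner function obeys

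$$i\partial_tW=[H,W]_\star,\qquad X\star Y=XY+\frac{i\lambda}2X_aY^a-\frac{\lambda^2}8X_{ab}Y^{ab}+\cdots, \tag{2}$$

where $\star$ is the Moyal product. Here $X_a=\partial X/\partial\xi^a$, and indices are raised by $X^a=\theta^{ab}X_b$ with $\theta^{x_ik_j}=-\theta^{k_jx_i}=\delta_{ij}$. Thus $X_aY^a=-X^aY_a=\{X,Y\}$ is the Poisson bracket. In the variables $(\boldsymbol x,\boldsymbol p)$, we denote derivatives by $\partial_i$ and $\partial_i^p$, and $\{p_i,p_j\}=\epsilon_{ijk}B_k$.

The parameter $\lambda$ counts spatial derivatives, including the one in $\boldsymbol B$, and is set to one in applications. No small parameter accompanies $\partial_t$ or $\boldsymbol E$. We have put $\hbar=1$; it is restored by attaching one $\hbar$ to each $\boldsymbol E$, $\boldsymbol B$, $\partial_t$, and $\nabla$.

We define a *dressed band* as a formal power series $\Pi$ in $\lambda$ that solves Eq. (2) and satisfies $\Pi=\Pi^\dagger=\Pi\star\Pi$. Its density of states is the Wigner density of the filled band,

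$$D=\operatorname{tr}\Pi. \tag{3}$$

Every smooth initial projector $(1+\eta_0)/2$ generates a dressed band. Following Fedosov [14], set $2\Pi-1=\eta_0\star(\eta_0\star\eta_0)^{-1/2}$ at $t=0$, using the $\star$-binomial series. At each order in $\lambda$, Eq. (2) is then a linear ordinary differential equation in $t$. The defect $\Pi\star\Pi-\Pi$ solves the same equation with zero initial data, so it vanishes. No property of the spectrum of $H$ is needed.

The geometry of the band is carried by the ordinary projector $P$ defined by

$$\eta:=2P-1=(2\Pi-1)\,[(2\Pi-1)^2]^{-1/2},$$

now with matrix products. Let $r$ be its rank. Its Berry curvature and quantum metric are

$$\Omega_{ab}=iP[P_a,P_b],\qquad g_{ab}=\tfrac12\operatorname{tr}P_aP_b. \tag{4}$$

We also allow $t$ as an index, and for $r=1$ we identify $\Omega_{ab}$ with its trace. The matrices $P_a$ are block off-diagonal with respect to $P$. Hence they anticommute with $\eta$, and $[P,P_a]=\eta P_a$.

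Since $\Delta=\Pi-P=\mathcal O(\lambda)$ commutes with $P$, the condition $\Pi\star\Pi=\Pi$ reads

$$\eta\Delta=-\Delta^2-\frac{i\lambda}2\Pi_a\Pi^a+\frac{\lambda^2}8P_{ab}P^{ab}+\mathcal O(\lambda^3). \tag{5}$$

In particular,

$$\Delta=-\frac{i\lambda}2\eta C+\mathcal O(\lambda^2),\qquad C=P_aP^a. \tag{6}$$

At leading order, $\partial_t+i[H,\cdot\,]$ annihilates $P$ and sends $P_a$ to the off-diagonal matrix $-i[H_a,P]$. It therefore keeps $\Delta$ block diagonal. The off-diagonal (od) part of Eq. (2) thus closes on $P$:

$$\partial_tP=-i[H,P]+\frac\lambda2\left(H_aP^a+P^aH_a\right)_{\rm od}+\mathcal O(\lambda^2). \tag{7}$$

This accuracy suffices for all explicit formulas below.

*Liouville's theorem and kinetic theory in strong fields*—We say that $W$ lies in the band if $W=\Pi\star W\star\Pi$. Our first main result holds for $r=1$ and to all orders in $\lambda$. There is a local linear bijection between such $W$ and scalar distributions $f$, constructed from $\Pi$ alone. It sends $\Pi$ to $f=1$, and for compactly supported $f,f'$ it satisfies

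$$\int d\xi\operatorname{tr}W=\int d\xi\,Df,\qquad \int d\xi\operatorname{tr}WW'=\int d\xi\,Dff'. \tag{8}$$

Under this bijection, Eq. (2) is equivalent to

$$D(\partial_t+V^a\partial_a)f+\mathcal Rf=0, \tag{9}$$

where $\mathcal R=\mathcal O(\lambda^3)$ is an antisymmetric differential operator with $\mathcal R1=0$. The velocity field obeys Liouville's theorem,

$$\partial_tD+\partial_a(DV^a)=0. \tag{10}$$

To prove this, note that the leading coefficient of any $W$ in the band is a multiple of the leading coefficient of $\Pi$. Subtracting order by order, we can write $W=\Pi\star\varphi\star\Pi$ with a unique scalar $\varphi$. Define

$$\mathcal T\varphi=\operatorname{tr}(\Pi\star\varphi\star\Pi).$$

The operator $\mathcal T=1+\mathcal O(\lambda)$ is real. It is also *graded*, meaning that its $\lambda^n$ coefficient is a differential operator of order at most $n$. Products, transposes, and binomial series preserve this property.

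Cyclicity of the integrated trace gives $\int\operatorname{tr}WW'=\int\varphi'\,\mathcal T\varphi$, so $\mathcal T$ is symmetric. Moreover, $\mathcal T1=D$. Hence $\mathcal B=D^{-1}\mathcal T$ is symmetric with respect to $D\,d\xi$, and $\mathcal B1=1$. We set

$$f=\mathcal B^{1/2}\varphi,$$

which yields Eq. (8). This square root is the device used to construct Stratonovich–Weyl symbols [15].

Because $\Pi$ solves Eq. (2),

$$i\partial_tW-[H,W]_\star=\Pi\star\left(i\partial_t\varphi-[H,\varphi]_\star\right)\star\Pi .$$

This expression lies in the band. Since $\mathcal T$ is invertible, it vanishes if and only if its trace does. Equation (2) therefore becomes $\partial_tf=-\mathcal Kf$, where $\mathcal K=\mathcal O(\lambda)$ is real and graded, and $\mathcal K1=0$. Conservation of $\int\operatorname{tr}WW'$ shows that $D\mathcal K-\frac12\partial_tD$ is antisymmetric.

A real antisymmetric differential operator has odd order. If this order is at least three, write its highest-order part as $\mathcal S^{ab}\partial_a\partial_b$ with $\mathcal S^{ab}=\mathcal S^{ba}$, and subtract

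$$\tfrac12\,\partial_a\circ\left[\mathcal S^{ab}-(\mathcal S^{ab})^{\mathsf T}\right]\circ\partial_b .$$

The subtracted operator is antisymmetric and annihilates constants, and the subtraction lowers the order. We repeat this at each order in $\lambda$ and collect the subtracted terms in $\mathcal R$. By the grading, $\mathcal R=\mathcal O(\lambda^3)$. What remains is antisymmetric and of first order, so

$$D\mathcal K=DV^a\partial_a+\tfrac12\left[\partial_tD+\partial_a(DV^a)\right]+\mathcal R$$

for some $V$. Applying this identity to the constant $1$ proves Eq. (10), and Eq. (9) follows.

Our second main result identifies $D$ and $V$. For any rank $r$,

$$D=r-\frac\lambda2\theta^{ab}\operatorname{tr}\Omega_{ab}+\frac{\lambda^2}8\theta^{abcd}\operatorname{tr}\Omega_{ab}\Omega_{cd}+\mathcal O(\lambda^3), \tag{11}$$

where $\theta^{abcd}=\theta^{ab}\theta^{cd}-\theta^{ac}\theta^{bd}+\theta^{ad}\theta^{bc}$. For $r=1$, write $P=|u\rangle\langle u|$ and define

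$$L=\frac1\lambda\boldsymbol k\cdot\dot{\boldsymbol x}+i\Big\langle u\Big|\frac{du}{dt}\Big\rangle-h,\qquad h=\operatorname{tr}HP-\frac{i\lambda}4\operatorname{tr}H_a\eta P^a. \tag{12}$$

The symplectic matrix of $\lambda L$ is $\omega=\theta^{-1}+\lambda\Omega$. Up to $\mathcal O(\lambda^3)$ errors, $D$ is its Liouville density and $V$ is the Euler–Lagrange flow:

$$D=\sqrt{\det\omega},\qquad \omega_{ab}V^b=\lambda F_a,\qquad F_a=\partial_ah+\Omega_{ta}. \tag{13}$$

We derive Eqs. (11)–(13) later in this Letter. They have the form familiar from adiabatic wave packets [1,2,5,6], including the second Chern term. Here they hold for the quantum density (3), at any field strength and any rate of driving.

The error orders are optimal. For a scalar $H$, the operator $\mathcal R$ contains the cubic term of the Moyal bracket. As for $D$, consider

$$\Pi=\begin{pmatrix}1-\bar\zeta\star\zeta&\bar\zeta\\ \zeta&\zeta\star\bar\zeta\end{pmatrix}+\mathcal O(\zeta^3).$$

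At second order in $\zeta$, one has $D=1+[\zeta,\bar\zeta]_\star$, while $\sqrt{\det\omega}=1+i\lambda\{\zeta,\bar\zeta\}$. These differ in general at $\mathcal O(\lambda^3)$.

The formal series approximate the true quantum evolution. Suppose that the Weyl quantization of $H$ generates a unitary evolution. Suppose also that $H$ and all its derivatives are bounded by multiples of one fixed power of $1+|\xi|$, locally uniformly in $t$. For compactly supported initial $f$, truncate $W$ after order $\lambda^n$. The truncation has compact support. By the composition and Calderón–Vaillancourt theorems [16], its quantization solves the von Neumann equation up to $\mathcal O(\lambda^{n+1})$ in operator norm. Duhamel's formula gives the same bound on its distance from the exact solution, on any bounded time interval.

We have used the canonical Wigner transform. Inserting a straight Wilson line changes $D$ only at $\mathcal O(\lambda^3)$. The corresponding redefinition of $f$ adds to Eq. (9) the usual band-independent term proportional to $\lambda^2(\partial_i\partial_jE_k)\,\partial^p_i\partial^p_j\partial^p_kf$.

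*Local observables and the weak-field limit*—Densities and currents are momentum integrals of $W$, which we now express through $f$. Through $\mathcal O(\lambda^2)$, $\mathcal T$ is a symmetric second-order operator with $\mathcal T1=D$. Its principal coefficient is

$$-\frac{\lambda^2}8\operatorname{tr}\left(P^{ab}P-2P^aP^b+PP^{ab}\right)=\lambda^2g^{ab}.$$

These properties fix $\mathcal T\varphi=D\varphi+\lambda^2\partial_a(g^{ab}\varphi_b)+\mathcal O(\lambda^3)$. Consequently,

$$\operatorname{tr}W=Df+\frac{\lambda^2}2\partial_a(g^{ab}f_b)+\mathcal O(\lambda^3), \tag{14a}$$

$$W=f\,\Pi+\frac{i\lambda}2\eta P^af_a+\mathcal O(\lambda^2). \tag{14b}$$

With Eq. (6), these formulas give local observables through first order in gradients, exactly in $\boldsymbol E$.

To compare with Ref. [4], take $\boldsymbol B=0$ and a static field $\boldsymbol E=-\nabla\Phi$. Let $\epsilon(\boldsymbol p)$ be an isolated nondegenerate eigenvalue of $H_0$ with eigenvector $u_0$. We choose $\boldsymbol A=-\boldsymbol Et$, and take for $\Pi$ at $t=0$ the adiabatic projector of $H_0+\Phi$ [8]. At leading order in gradients, Eqs. (7) and (11) become

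$$i\boldsymbol E\cdot\nabla_{\boldsymbol p}P=[H_0,P],\qquad D=1-\Omega_{x_ip_i}. \tag{15}$$

Introduce the reduced resolvent $R=(\epsilon-H_0)^{-1}(1-|u_0\rangle\langle u_0|)$ and the covariant derivative $\mathcal D_j=\partial^p_j-\langle u_0|\partial_j^pu_0\rangle$. Write $u\propto u_0+\phi$ with $\phi\perp u_0$. The first of Eqs. (15) is equivalent to

$$\phi=-iE_jR\left[\mathcal D_ju_0+\mathcal D_j\phi+\langle\mathcal D_ju_0|\phi\rangle\phi\right].$$

Iteration generates all orders in $\boldsymbol E$, as in superadiabatic theory [17]. With $\psi_j=R\,\mathcal D_ju_0$, the first two are $\phi=-iE_j\psi_j-E_jE_kR\,\mathcal D_k\psi_j$.

The Berry connection $i\langle u|du\rangle$ is shifted by

$$\delta\mathcal A=-\frac{\operatorname{Im}\left[2\langle\phi|\mathcal Du_0\rangle+\langle\phi|\mathcal D\phi\rangle\right]}{1+\|\phi\|^2},$$

where $\mathcal D$ is the ordinary derivative along $\boldsymbol x$. Define

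$$G_{ij}=2\operatorname{Re}\langle\mathcal D_iu_0|\psi_j\rangle,\qquad S_{ijk}=\operatorname{Im}\langle\psi_i|\mathcal D_j\psi_k\rangle .$$

Through second order in the field,

$$\delta\mathcal A_{p_i}=-G_{ij}E_j-(2S_{ikj}+S_{jik})E_jE_k,\qquad \delta\mathcal A_{x_i}=-E_j\,\partial_iE_k\operatorname{Im}\langle\psi_j|\psi_k\rangle .$$

We take the curl, using $\partial_i^p\operatorname{Im}\langle\psi_j|\psi_k\rangle=S_{jik}-S_{kij}$ and $\partial_iE_j=\partial_jE_i$. The result is

$$D=1+\hbar^2G_{ij}\,\partial_iE_j+2\hbar^3(S_{ikj}+2S_{ijk})E_k\,\partial_iE_j+\mathcal O(\hbar^4). \tag{16}$$

The only other possible $\mathcal O(\hbar^3)$ term is linear in $\partial_i\partial_jE_k$. To exclude it, take $\Phi\propto e^{i\boldsymbol q\cdot\boldsymbol x}$ and $\boldsymbol p_\pm=\boldsymbol p\pm\boldsymbol q/2$. First-order perturbation theory gives

$$\delta D=\Phi\sum_{l\ne0}\left[\frac{|\langle u_0(\boldsymbol p_+)|u_l(\boldsymbol p_-)\rangle|^2}{\epsilon(\boldsymbol p_+)-\epsilon_l(\boldsymbol p_-)}+(\boldsymbol q\to-\boldsymbol q)\right],$$

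where $l$ labels the other bands. The bracket is even in $\boldsymbol q$, so third derivatives of $\Phi$ do not occur. Equation (16) is therefore complete.

The energy follows in the same way. We have $\operatorname{tr}HP=\epsilon+\langle\phi|H_0-\epsilon|\phi\rangle+\cdots$. The gradient term in $h$ is $-\frac12\operatorname{Im}\langle\partial_i\phi|\partial_i^pH_0|u_0\rangle$ at lowest order. Hence

$$h=\epsilon-\frac{\hbar^2}2G_{ij}E_iE_j-\frac{\hbar^2}2g_{p_ip_j}\partial_iE_j+\mathcal O(\hbar^3). \tag{17}$$

The second term agrees with Ref. [4]. The third is the known quadrupole energy [18], which is of the same order but absent from the Lagrangian used there.

*Strong-field responses of chiral and Dirac fermions*—For a right-handed fermion, $H_0=\boldsymbol\sigma\cdot\boldsymbol p$ and $P=(1+\boldsymbol v\cdot\boldsymbol\sigma)/2$ with $|\boldsymbol v|=1$. The anticommutator in Eq. (7) is then proportional to the identity and drops out. The quadratic term in Eq. (11) also vanishes, because $\Omega_{ab}=-\frac12\boldsymbol v\cdot(\boldsymbol v_a\times\boldsymbol v_b)$ is pulled back from a two-sphere. For arbitrary time-dependent fields, the theory is thus specified by

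$$(\partial_t+\boldsymbol E\cdot\nabla_{\boldsymbol p})\boldsymbol v=2\boldsymbol p\times\boldsymbol v, \tag{18a}$$

$$D=1+\tfrac14\boldsymbol v\cdot(\boldsymbol v_a\times\boldsymbol v^a), \tag{18b}$$

$$h=\boldsymbol p\cdot\boldsymbol v+\tfrac14\boldsymbol v\cdot\left[(\nabla+\boldsymbol B\times\nabla_{\boldsymbol p})\times\boldsymbol v\right]. \tag{18c}$$

The errors in $D$ and $V$ are of third order in gradients.

Equations (14) give the number density, the current, and the canonical energy density and energy current:

$$n=\int_{\boldsymbol p}Df,\qquad \boldsymbol j=\int_{\boldsymbol p}\boldsymbol{\mathcal J},\qquad \varepsilon=\int_{\boldsymbol p}\boldsymbol p\cdot\boldsymbol{\mathcal J},\qquad \boldsymbol J=\int_{\boldsymbol p}\boldsymbol p\,Df. \tag{19}$$

Here $\int_{\boldsymbol p}=\int d^3p/(2\pi)^3$ and $\boldsymbol{\mathcal J}=\operatorname{tr}\boldsymbol\sigma W=\boldsymbol vf+\frac12\boldsymbol v\times\{\boldsymbol v,f\}$. These expressions hold through first order in gradients.

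For static fields with $E=|\boldsymbol E|\neq0$, the measure can be found in closed form. Let $H_0=\boldsymbol\alpha\cdot\boldsymbol p+\beta m$. Chiral fermions have $\boldsymbol\alpha=\chi\boldsymbol\sigma$, $\chi=\pm1$, $m=0$, and $r=1$. Dirac fermions have $r=2$, and for them we set $\chi=0$ below. Define

$$\boldsymbol e=\boldsymbol E/E,\quad z=\boldsymbol e\cdot\boldsymbol p,\quad \boldsymbol\rho=\boldsymbol p-z\boldsymbol e,\quad \tilde{\boldsymbol\rho}=\boldsymbol e\times\boldsymbol p,\quad w=\rho^2+m^2 .$$

Let $\kappa_{ij}=\partial_iE_j/E$, which is symmetric, and write $\kappa_{e\rho}=e_i\kappa_{ij}\rho_j$, and so on. Finally, introduce

$$\langle X\rangle=\int_0^\infty\frac{d\tau}{\sqrt{\pi\tau}}\,X\,e^{-\tau(z^2+\mu w)},\qquad y=E\tau,\quad \mu=\frac{\arctan y}y,\quad \nu=\frac1{1+y^2}. \tag{20}$$

On each half-space $z\gtrless0$, consider the dressed band that approaches the positive-energy band as $|z|\to\infty$. Our third main result is its density of states:

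$$\begin{aligned}
\frac Dr=1&+\frac12\langle y\nu\rangle\,\nabla\cdot\boldsymbol e\\
&+\frac1E\Big\langle\frac{\mu-\nu}2\left(w\kappa_{ee}-\chi yz\kappa_{e\tilde\rho}\right)-\nu(1-\mu)\left(\kappa_{\rho\rho}+\chi y\kappa_{\rho\tilde\rho}\right)-\Big(1-\frac{\mu+\nu}2\Big)z\kappa_{e\rho}\Big\rangle\\
&+\frac{\boldsymbol B}E\cdot\Big\langle(\mu-\nu)\tilde{\boldsymbol\rho}+\chi y\left(\nu\boldsymbol\rho+\mu z\boldsymbol e\right)\Big\rangle .
\end{aligned}\tag{21}$$

This formula is exact in $E$. Its error is of second order in gradients for Dirac fermions and, by Eqs. (18), of third order for chiral fermions. We discuss four consequences before deriving it.

First, for chiral fermions at $\boldsymbol B=0$, expansion in $y$ gives

$$D=1+\frac{\hbar^2(\delta_{ij}-\hat p_i\hat p_j)}{4|\boldsymbol p|^3}\partial_iE_j-\frac{5\chi\hbar^3}{8|\boldsymbol p|^7}\,p_i(\boldsymbol E\times\boldsymbol p)_j\,\partial_iE_j+\cdots. \tag{22}$$

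The $\hbar^2$ term is that of Ref. [4]. The $\hbar^3$ term agrees with the independently derived Eq. (16), for which $S_{ijk}=-\chi(2\hat p_j\epsilon_{ikl}+\hat p_k\epsilon_{ijl})\hat p_l/(16|\boldsymbol p|^5)$. On the axis $\boldsymbol\rho=0$, the whole series is

$$D-1\sim\frac{\hbar\,\nabla\cdot\boldsymbol e}{2\sqrt\pi\,|z|}\sum_{l\ge0}(-1)^l\,\Gamma\!\left(2l+\tfrac32\right)\left(\frac{\hbar E}{z^2}\right)^{2l+1}.$$

It diverges whenever $\nabla\cdot\boldsymbol e\ne0$.

Second, the right-hand side of Eq. (21) is bounded uniformly in $\boldsymbol p$ and $m$:

$$\left|\frac Dr-1\right|\le\text{const}\times\left(\frac{\sqrt\hbar\,\|\nabla\boldsymbol E\|}{E^{3/2}}+\frac{|\boldsymbol B|}E\right). \tag{23}$$

To see this, scale $E$ to one and put $\tau_*=\min(\tau,1)$. Since $\tau\mu\ge\pi\tau_*/4$, the factors $w^{l/2}e^{-\tau\mu w}$ with $l=0,1,2$ are $\mathcal O(1/\tau_*)$. Terms without an explicit $z$ have coefficients $\mathcal O(\min(\tau,1/\tau))$, so their integrals are uniformly bounded. Terms with an explicit $z$ have coefficients $\mathcal O(\tau_*)$, and they are controlled by $|z|\int_0^\infty d\tau\,e^{-\tau z^2}/\sqrt{\pi\tau}=1$.

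The measure (21) is therefore positive at all momenta when the right-hand side of Eq. (23) is small. For $m=0$ and $\boldsymbol B=0$, only its first line survives as $\boldsymbol p\to0$. Using $\int_0^\infty dy\sqrt y/(1+y^2)=\pi/\sqrt2$, we obtain

$$D(\boldsymbol p\to0)=1+\sqrt{\frac{\pi\hbar}{8E}}\;\nabla\cdot\boldsymbol e \tag{24}$$

for a chiral fermion. The $|\boldsymbol p|^{-3}$ singularity of Eq. (1) is replaced by a term of order $\sqrt\hbar$, proportional to the mean curvature of the equipotential surface.

Third, the two half-spaces are joined by tunneling. The projector has one-sided limits $P_\pm$ at $z=0$, and we show below that

$$\frac1r\operatorname{tr}P_+P_-=1-e^{-\pi w/\hbar E}. \tag{25}$$

The deficit is the Landau–Zener–Schwinger probability [19]. Either branch continues smoothly through $z=0$ as a solution of the linear equation in Eq. (15), and our general results apply to each continuation. In particular, for smooth $f$ the integrals (19) converge at the node on either branch.

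Fourth, consider massive Dirac fermions at $\boldsymbol B=0$. The momentum integral of Eq. (21) is Gaussian. In terms of $s=\tau\mu$, it gives

$$\int_{\boldsymbol p}(D-2)=\frac1{8\pi^2E}\int\frac{d\tau}\tau(\mu-\nu)\left[\frac{\nabla\cdot\boldsymbol e}{s^2}+\frac{\kappa_{ee}}s\left(\frac1s+m^2\right)\right]e^{-m^2s}.$$

We read this equation as a power series in $E$. Its lowest term is the logarithmically divergent charge renormalization, and all higher terms converge. We have $\mu=Es\cot Es$ and $(\mu-\nu)\,d\tau/\tau=-d\mu$. Integrating the $\kappa_{ee}$ term by parts, we find at every higher order

$$\int_{\boldsymbol p}(D-2)=-\frac1{8\pi^2E}\int\frac{ds}{s^3}e^{-m^2s}\left[s\,\partial_s\mu\;\nabla\cdot\boldsymbol e+s^2\partial_s^2\mu\;\kappa_{ee}\right]=\nabla\cdot\frac{\partial\mathcal L_{\rm EH}}{\partial\boldsymbol E}. \tag{26}$$

Here

$$\mathcal L_{\rm EH}=-\frac1{8\pi^2}\int_0^\infty\frac{ds}{s^3}e^{-m^2s}\left[Es\cot Es-1+\tfrac13(Es)^2\right]$$

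is the Euler–Heisenberg Lagrangian [19], also understood as a series. The filled negative-energy band has density $4-D$, so its induced charge is the negative of Eq. (26). This is the nonlinear vacuum polarization charge of QED. The measure thus agrees with quantum field theory at infinitely many orders in $\hbar$.

*Derivation of the measure and the Lagrangian*—To prove Eq. (11), multiply Eq. (5) by $\eta$ and take the trace. The term linear in $\lambda$ is

$$-\frac{i\lambda}2\operatorname{tr}\eta C=-\frac\lambda2\theta^{ab}\operatorname{tr}\Omega_{ab},$$

since $\operatorname{tr}C=0$. For the remaining terms, define

$$T_1=\operatorname{tr}\eta C^2=\operatorname{tr}\eta P_aP_bP^bP^a,\qquad T_2=\operatorname{tr}\eta P_aP_bP^aP^b .$$

By Eq. (6), $-\operatorname{tr}\eta\Delta^2=\lambda^2T_1/4$ to the required order.

Next, differentiating $[\eta,\Delta]=0$ gives $(\Delta^a)_{\rm od}=-\eta[P^a,\Delta]$. Therefore

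$$-\frac{i\lambda}2\operatorname{tr}\eta\left(P_a\Delta^a+\Delta_aP^a\right)=-2i\lambda\operatorname{tr}C\Delta=-\lambda^2T_1 .$$

Finally, differentiating $P^2=P$ twice shows that the block-diagonal part of $P_{ab}$ is $-\eta(P_aP_b+P_bP_a)$. The off-diagonal part drops out of $\operatorname{tr}\eta P_{ab}P^{ab}$, because its contribution changes sign under a cyclic permutation. The last term of Eq. (5) thus contributes $\lambda^2(T_1+T_2)/4$.

The three contributions add up to

$$-\frac{\lambda^2}4(2T_1-T_2)=-\frac{\lambda^2}4\theta^{abcd}\operatorname{tr}\eta P_aP_bP_cP_d=\frac{\lambda^2}8\theta^{abcd}\operatorname{tr}\Omega_{ab}\Omega_{cd}.$$

In the last step, the total antisymmetry of $\theta^{abcd}$ allows $\eta$ to be replaced by $2P$. This proves Eq. (11). For $r=1$, it is the expansion of $\det(1+\lambda\theta\Omega)^{1/2}=\sqrt{\det\omega}$.

To determine $V$, we use the exact Ehrenfest relation

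$$\frac d{dt}\int d\xi\,\xi^c\operatorname{tr}W=\lambda\int d\xi\operatorname{tr}H^cW .$$

Put $M_{ab}=i\operatorname{tr}H_a\eta P_b$ and $M=i\operatorname{tr}H_a\eta P^a$. Equation (7) gives $\partial_tg_{ab}=-\frac12(M_{ab}+M_{ba})+\mathcal O(\lambda)$. Insert Eqs. (9), (10), and (14) into the Ehrenfest relation. Since $f$ is arbitrary,

$$DV^c+\frac{\lambda^2}2\partial_a\partial_tg^{ac}=\lambda\operatorname{tr}H^c\Pi-\frac{\lambda^2}2\partial_aM^{ca}+\mathcal O(\lambda^3).$$

Equivalently, $DV^c=\lambda\theta^{cd}Y_d+\mathcal O(\lambda^3)$ with

$$Y_d=\operatorname{tr}H_dP-\frac{i\lambda}2\operatorname{tr}H_d\eta C+\frac\lambda4\partial^a(M_{da}-M_{ad}). \tag{27}$$

Direct differentiation, using $\partial^a\partial_a=0$, gives

$$\partial^a(M_{da}-M_{ad})=-\partial_dM+2i\operatorname{tr}\left(H_a[P_d,P^a]-H_dC\right).$$

Substituting Eq. (7) into $\Omega_{td}=-i\operatorname{tr}(\partial_tP)\eta P_d$ gives

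$$\operatorname{tr}H_dP=\partial_d\operatorname{tr}HP+\Omega_{td}+\frac{i\lambda}2\operatorname{tr}H_a\eta[P_d,P^a]+\mathcal O(\lambda^2).$$

Since $h=\operatorname{tr}HP-\lambda M/4$ and $1+\eta=2P$, Eq. (27) becomes

$$Y_d=F_d+i\lambda\operatorname{tr}H_aP[P_d,P^a]-i\lambda\operatorname{tr}H_dPC+\mathcal O(\lambda^2).$$

For rank one, $iP[P_d,P_b]=\Omega_{db}P$. At leading order, we also have $-i\lambda PC=(D-1)P$ and $\operatorname{tr}H_aP=F_a$. It follows that $Y_d=DF_d+\lambda\Omega_{db}\theta^{ab}F_a+\mathcal O(\lambda^2)$, and hence

$$V=\lambda(\theta-\lambda\theta\Omega\theta)F+\mathcal O(\lambda^3)=\lambda\,\omega^{-1}F+\mathcal O(\lambda^3).$$

This is the Euler–Lagrange equation of Eq. (12), which completes the proof of Eq. (13).

*Proper-time derivation for chiral and Dirac fermions*—We finally prove Eqs. (21) and (25). The integral (20) is a form of Schwinger's proper-time representation [19]. Let $X$ be one of the functions of $y$ appearing below, and put $X'=\partial_\tau X$ and $\bar\partial=\partial_z-2z\partial_w$. For $z\ne0$,

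$$\begin{aligned}
\partial_z\langle X\rangle&=-2z\langle\tau X\rangle,&\qquad \partial_z\big(z\langle X\rangle\big)&=2\langle\tau(w\nu X-X')\rangle,\\
\bar\partial\langle X\rangle&=\partial_z\langle(1-\mu)X\rangle,&\qquad E\partial_E\langle X\rangle&=\langle\tau X'+\tau w(\mu-\nu)X\rangle .
\end{aligned}\tag{28}$$

These identities follow from $(\tau\mu)'=\nu$, with one integration by parts for the second.

Write $H_0=\Lambda+z\Gamma$, where $\Lambda=\boldsymbol\alpha\cdot\boldsymbol\rho+\beta m$ and $\Gamma=\boldsymbol\alpha\cdot\boldsymbol e$. These matrices anticommute, with $\Lambda^2=w$ and $\Gamma^2=1$. For $\eta=c_1\Lambda-ic_2\Gamma\Lambda+c_3\Gamma$, the equation $iE\partial_z\eta=[H_0,\eta]$ becomes

$$E\partial_zc_1=-2zc_2,\qquad E\partial_zc_2=2(zc_1-c_3),\qquad E\partial_zc_3=2wc_2. \tag{29}$$

By Eqs. (28), it is solved by

$$c_1=\langle\nu\rangle,\qquad c_2=\langle y\nu\rangle,\qquad c_3=z\langle1\rangle .$$

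This is an integral form of the constant-field solution, usually written with parabolic cylinder functions [13].

Equations (29) conserve $\eta^2=w(c_1^2+c_2^2)+c_3^2$, which tends to one as $|z|\to\infty$. Thus $P=(1+\eta)/2$ is the required projector. At $z=0$, the functions $c_1$ and $c_2$ are continuous. Rescaling $\tau$ by $z^2$ shows that $c_3\to\pm e^{-\pi w/2E}$ as $z\to0^\pm$. Hence $\operatorname{tr}P_+P_-/r=1-c_3^2$, which is Eq. (25).

The dressed velocity is

$$\boldsymbol v=\frac1r\operatorname{tr}\boldsymbol\alpha P=c_1\boldsymbol\rho+\chi c_2\tilde{\boldsymbol\rho}+c_3\boldsymbol e .$$

At first order in gradients, the trace of Eq. (2) for $\Pi$ reads

$$E\,\partial_z(D/r)=-\left(\nabla\cdot\boldsymbol v+\boldsymbol B\cdot\nabla_{\boldsymbol p}\times\boldsymbol v\right). \tag{30}$$

On functions of $(z,w,E)$, the spatial derivative is $\partial_i=\kappa_{ij}(\rho_j\bar\partial+e_jE\partial_E)$. In addition, $\nabla\cdot\boldsymbol\rho=-\kappa_{e\rho}-z\nabla\cdot\boldsymbol e$ and $\nabla\cdot\tilde{\boldsymbol\rho}=-\kappa_{e\tilde\rho}$. The parenthesis in Eq. (30) is then a sum of nine structures. By Eqs. (28) and (29), each coefficient is a total $z$ derivative:

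| Structure | Coefficient | Primitive in $z$ |
|---|---|---|
| $\nabla\cdot\boldsymbol e$ | $c_3-zc_1$ | $-\frac E2\langle y\nu\rangle$ |
| $\kappa_{ee}$ | $E\partial_Ec_3$ | $-\frac w2\langle\mu-\nu\rangle$ |
| $\kappa_{e\rho}$ | $E\partial_Ec_1-c_1+\bar\partial c_3$ | $z\langle1-\frac12(\mu+\nu)\rangle$ |
| $\kappa_{\rho\rho}$ | $\bar\partial c_1$ | $\langle\nu(1-\mu)\rangle$ |
| $\chi\kappa_{e\tilde\rho}$ | $E\partial_Ec_2-c_2$ | $\frac z2\langle y(\mu-\nu)\rangle$ |
| $\chi\kappa_{\rho\tilde\rho}$ | $\bar\partial c_2$ | $\langle y\nu(1-\mu)\rangle$ |
| $\boldsymbol B\cdot\tilde{\boldsymbol\rho}$ | $\partial_zc_1-2\partial_wc_3$ | $-\langle\mu-\nu\rangle$ |
| $\chi\boldsymbol B\cdot\boldsymbol\rho$ | $-\partial_zc_2$ | $-\langle y\nu\rangle$ |
| $\chi\boldsymbol B\cdot\boldsymbol e$ | $2\partial_w(wc_2)$ | $-z\langle y\mu\rangle$ |

In the third row, for example, $\bar\partial c_3=\langle\mu\rangle+\partial_z(z\langle1-\mu\rangle)$. Both the coefficient and the derivative of the primitive then reduce to $\langle\tau\nu'+\nu-\mu+\tau w\nu(2-\mu-\nu)\rangle$.

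It remains to fix the integration constant. If $|X|\le\text{const}\times\tau^l$, then $\langle X\rangle=\mathcal O(|z|^{-2l-1})$. Hence all the primitives vanish as $|z|\to\infty$ at fixed $\boldsymbol\rho$. The same estimate gives $\partial_i^pP=\mathcal O(1/|z|)$ and $\partial_iP=\mathcal O(1)$, so the first-order term of Eq. (11) also vanishes there. Integrating Eq. (30) inward from $z=\pm\infty$ yields Eq. (21).

*Outlook*—The quantum-metric correction (1) is the first term of the mixed Berry curvature of a field-dressed band. In that form, it remains valid in strong and rapidly varying electric fields and where the gap closes. This makes the measure usable near Weyl nodes and in fields strong enough to create pairs.

Several extensions remain open. We have counted the magnetic field as a gradient, so Landau quantization is not resummed. For degenerate bands, we have obtained the measure but not the matrix-valued kinetic equation. Our error bound holds on bounded time intervals, and a bound uniform in time would require control of the derivatives of $P$. A treatment of collisions between dressed states would allow these results to be applied to dissipative transport.
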